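\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\bf Sign-changing solutions to a singular diffusion equation with
gradient absorption: generic asymptotics and a new critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the generic large time behavior of solutions of arbitrary sign to
$$
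\partial_t u-\Delta_p u+|\nabla u|^q=0\quad\text{in }(0,\infty)\times\R^N,
$$
for $2N/(N+1)<p\le 2$ and $p/2<q<q_*:=p-N/(N+1)$. Non-negative solutions with
rapidly decaying data are known to converge to the very singular solution. We
show that, for $p<2$, the range of $q$ splits at a new exponent $q_\sharp$,
determined by the speed of a front. If $q>q_\sharp$, the very singular solution
is stable, and a generic solution converges either to it or to a negative
self-similar solution of the Hamilton-Jacobi equation. If $q\le q_\sharp$, the
very singular solution is unstable, and for an open and dense set of data the
solution does not even decay to zero. For $p=2$ there is no unstable range, and
the two stable regimes are separated by a single critical amplitude.
\end{abstract}

\noindent{\bf AMS Subject Classification:} 35B40, 35B33, 35B35, 35K67, 35K92.

\medskip

\noindent{\bf Keywords:} large time behavior, sign-changing solutions, singular
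diffusion, gradient absorption, very singular solution, critical exponent.

\section{Introduction and results}\label{sec1}

This paper is about the long time dynamics of solutions of arbitrary sign to
\begin{equation}\label{eq}
\partial_t u-\Delta_p u+|\nabla u|^q=0,\qquad
(t,x)\in Q_\infty:=(0,\infty)\times\R^N,
\end{equation}
with $u(0)=u_0$, where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$.
The gradient term helps the diffusion to remove the positive part of $u$, but it
spreads the negative part. When $u_0$ changes sign, the two parts compete, and
the question is which of them governs the solution for large times.

Solutions of one sign are well understood. For $p=2$ and $1<q<(N+2)/(N+1)$,
Benachour, Karch and Lauren\c{c}ot \cite{BKL} showed that non-negative solutions
with rapidly decaying data approach the very singular solution, whose uniqueness
is proved in \cite{BKoL}. Non-positive solutions do not decay \cite{Gi}, and
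they follow a self-similar solution to $\partial_tu+|\nabla u|^q=0$ \cite{BKL}.
Lauren\c{c}ot \cite{La} obtained the latter behavior for $p>2$. In the singular
case $p<2$, Iagar and Lauren\c{c}ot identified the decay and extinction ranges
\cite{IL1}, constructed the very singular solution \cite{IL2}, and proved that
it attracts non-negative solutions \cite{IL}. Later work on the singular
equation, such as \cite{ILS,IL3}, deals with the extinction of non-negative
solutions for $q<p/2$. Without a sign condition, there are sufficient conditions
for diffusive behavior when $p=2$ and $N=1$, where $\partial_xu$ solves a viscous
conservation law \cite{KS}. We know of no description of the dynamics of
sign-changing solutions in the range of the very singular solution, even for
$p=2$.

We work in that range, namely
\begin{equation}\label{range}
p_c:=\frac{2N}{N+1}<p\le 2,\qquad \frac p2<q<q_*:=p-\frac N{N+1},
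\end{equation}
and use the positive exponents
\begin{equation}\label{exps}
\alpha:=\frac{p-q}{2q-p},\quad \beta:=\frac{q-p+1}{2q-p},\quad
k:=\frac\alpha\beta,\quad \eta:=\frac1{N(p-2)+p}.
\end{equation}
The condition $q<q_*$ is equivalent to $k>N$, and also to $\alpha>N\eta$. The
initial data are taken in the Banach space
$$
\cX:=\Big\{u_0\in C(\R^N):\ \lim_{|x|\to\infty}|x|^ku_0(x)=0\Big\},\quad
\|u_0\|_{\cX}:=\Big\|\frac{u_0}{\phi}\Big\|_\infty,\quad \phi(x):=(1+|x|)^{-k}.
$$
This is the decay assumed in \cite{BKL,IL}. The following known result is
\cite[Theorems~1.1 and~4.2]{IL}, together with \cite{IL2}, for $p<2$, and
\cite[Theorem~2.2]{BKL} for $p=2$.

\begin{theoremA}
Equation \eqref{eq} has a self-similar solution
$U(t,x)=t^{-\alpha}f_U(|x|t^{-\beta})$, the very singular solution, such that
\begin{equation}\label{convU}
\lim_{t\to\infty}t^\alpha\|u(t)-U(t)\|_\infty=0
\end{equation}
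for every non-negative Lipschitz datum $u_0\in\cX\setminus\{0\}$. The profile
$f_U$ is continuous, positive, and vanishes at infinity. If $p<2$, then
$r^{p/(2-p)}f_U(r)$ has a positive finite limit as $r\to\infty$.
\end{theoremA}

Write $u_\pm:=\max\{\pm u,0\}$. By the maximum principle, the limit
$m(u_0):=\lim_{t\to\infty}\|u_-(t)\|_\infty$ exists. We split $\cX$ into three
disjoint sets:
$$
\cP:=\{u_0\in\cX:\ \eqref{convU}\text{ holds}\},\quad
\cH:=\{u_0\in\cX:\ m(u_0)>0\},\quad \cT:=\cX\setminus(\cP\cup\cH).
$$
Our main result describes this partition.

\begin{theorem}\label{th.main}
Assume \eqref{range}. There is an exponent $q_\sharp=q_\sharp(N,p)$, with
$p/2<q_\sharp<q_*$ if $p<2$ and $q_\sharp=1$ if $p=2$, such that the following
holds.
\begin{itemize}
\item[(a)] If $q>q_\sharp$, then $\cP$ and $\cH$ are open, their union is dense
in $\cX$, and $\cT=\partial\cP=\partial\cH$.
\item[(b)] If $q\le q_\sharp$, then $\cH$ is open and dense in $\cX$. In
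particular, $\cP$ is nowhere dense.
\item[(c)] If $q<q_\sharp$, then $\cH$ contains every $u_0\in\cX$ such that, for
some $R>0$,
\begin{equation}\label{layer}
u_0(x)\le0\ \text{ for }|x|\ge R,\qquad u_0(x)<0\ \text{ for }|x|=R.
\end{equation}
\end{itemize}
\end{theorem}

Thus the convergence in Theorem~A survives small perturbations of arbitrary sign
if and only if $q>q_\sharp$. By (c), the instability does not depend on the
choice of norm. Given a compactly supported datum and $q<q_\sharp$, subtracting
any positive multiple of a bump on a surrounding annulus produces a solution
which does not decay.

The exponent $q_\sharp$ comes from the diffusion alone. For $p<2$, the equation
$\partial_tu=\Delta_pu$ has two solutions $\pm\omega(t/|x|^p)^{1/(2-p)}$, which
describe positive and negative tails. They are joined by a front located at
$|x|\approx t^{c_\sharp}$, where $c_\sharp>\eta$ is selected by a saddle
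connection in a planar system. The very singular solution lives on the scale
$|x|\approx t^\beta$, and a negative tail is driven out of this region only if
$c_\sharp>\beta$. Accordingly, we define
\begin{equation}\label{qsharp}
q_\sharp:=\frac p2+\frac{2-p}{2(2c_\sharp-1)}\qquad(p<2),
\end{equation}
which is the value of $q$ for which $\beta=c_\sharp$. The unstable range can be
large. For $N\ge2$, the bound \eqref{cbound} below shows that, as
$p\downarrow p_c$, it fills asymptotically at least three quarters of the
interval $(p/2,q_*)$.

The next result identifies the behavior of the solutions starting in $\cH$. For
$m>0$ and $\xi\ge0$, set
$$
h_m(\xi):=\begin{cases}
\big(m-(q-1)(\xi/q)^{q/(q-1)}\big)_+ & \text{if }q>1,\\
m\,\mathbf 1_{[0,1)}(\xi) & \text{if }q=1,\\
\min\big\{m,\,(1-q)(q/\xi)^{q/(1-q)}\big\} & \text{if }q<1.
\end{cases}
$$

\begin{theorem}\label{th.alt}
Assume \eqref{range}, and let $u_0\in\cX$ and $m:=m(u_0)$.
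\begin{itemize}
\item[(a)] If $m=0$, then $t^\alpha\|u(t)\|_\infty$ is bounded, and
$\int u_0\,dx>0$ unless $u_0\equiv0$.
\item[(b)] If $m>0$, then $u(t,x)+h_m(|x|t^{-1/q})\to0$ as $t\to\infty$. The
convergence is uniform in $\R^N$ if $q\ne1$. If $q=1$, it is uniform on
$\{x:\big||x|-t\big|\ge\e t\}$ for each $\e>0$.
\end{itemize}
\end{theorem}

For non-positive data and $p=2$, part (b) is \cite[Theorem~2.6]{BKL}. Finally, in
the stable range, the regime is selected by the amplitude of the datum.

\begin{theorem}\label{th.ray}
Assume \eqref{range} and $q>q_\sharp$. Let $u_0\in\cX$ satisfy $\int u_0\,dx>0$
and $\inf u_0<0$. There are $0<\lambda_-\le\lambda_+<\infty$ such that, for
$\lambda>0$,
$$
\lambda u_0\in\cP\iff\lambda<\lambda_-,\qquad
\lambda u_0\in\cH\iff\lambda>\lambda_+.
$$
If $p=2$, then $\lambda_-=\lambda_+$. If $p<2$, this equality holds for all such
$u_0$ outside a meagre subset of $\cX$.
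\end{theorem}

Two questions are left open. We do not identify the profiles of the solutions
starting in the nowhere dense set $\cT$, and we do not know whether
$\lambda_-=\lambda_+$ for every datum when $p<2$.

Generic convergence is a classical theme for strongly monotone systems \cite{Hi}.
For $p<2$, however, we have no strong comparison principle and no linearization
at our disposal. We replace them by Proposition~\ref{pr.key}. Since constants can
be added to solutions, a gap of order $|x|^{-k}$ between two tails keeps
producing a gap of order $t^{-\alpha}$ in the region $|x|\lesssim t^\beta$, and
this is enough for a sliding argument.

\medskip

\noindent\textbf{Organisation of the paper.} Section~\ref{sec2} contains the
estimates for solutions of arbitrary sign and the proof of Theorem~\ref{th.alt}.
In Section~\ref{sec3} we construct the front and the barriers derived from it.
The sliding argument is in Section~\ref{sec4}. Theorems~\ref{th.main}
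and~\ref{th.ray} are proved in Section~\ref{sec5}.

\section{Well-posedness and decay estimates}\label{sec2}

We put $p':=p/(p-1)$ and
$$
\gamma:=\frac1{2-p}\ \text{ if }p<2,\qquad \gamma:=1\ \text{ if }p=2,\qquad
\ell:=k+\frac\gamma\beta .
$$
Thus $\ell=p/(2-p)$ if $p<2$. We shall often use the identities
$$
\alpha(p-2)+p\beta=\alpha(q-1)+q\beta=1,\qquad
(k+1)q=k(p-1)+p=k+\frac1\beta .
$$

\subsection{Viscosity solutions}

It is convenient to allow a coefficient $\kappa\ge0$ in the equation:
\begin{equation}\label{eqk}
\partial_tu-\Delta_pu+\kappa|\nabla u|^q=0.
\end{equation}
Subsolutions and supersolutions are continuous, and are understood in the
viscosity sense of \cite{OS}; see \cite[Definition~2.1]{IL}. They coincide with
the weak ones \cite{JLM,Si}. A piecewise regular barrier can therefore be checked
by a pointwise computation, together with the sign of the jumps of its flux.

We use the following standard facts \cite{OS}. A bounded and uniformly continuous
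datum generates a unique solution which is bounded and uniformly continuous on
$[0,T]\times\R^N$ for all $T$. Solutions are stable under locally uniform
convergence, also when $\kappa$ varies. A subsolution lying below a supersolution
on the parabolic boundary of a bounded cylinder lies below it inside. As usual,
the differential inequalities are needed only in the open set where this
conclusion would fail, so the supersolution may be infinite elsewhere. Since
constants can be added, comparison extends to unbounded cylinders when both
functions vanish at infinity.

We denote the semigroup of \eqref{eq} by $S(t)$. It preserves order and is a
contraction in $L^\infty(\R^N)$. Consequently,
\begin{equation}\label{mlip}
m(u_0)\le m(v_0)+\|(v_0-u_0)_+\|_\infty ,
\end{equation}
and $\cH$ is open. Two scalings will be used:
$$
u_\lambda(t,x):=\lambda^\alpha u(\lambda t,\lambda^\beta x),\qquad
\cM_\mu u(t,x):=\mu\,u(\mu^{p-2}t,x).
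$$
The first leaves \eqref{eqk} invariant. The second replaces $\kappa$ by
$\kappa\mu^{-(q-p+1)}$. In particular, if $u$ solves \eqref{eq} and $0<\mu\le1$,
then $\cM_\mu u$ is a subsolution to \eqref{eq}, and
\begin{equation}\label{mstar}
m(\mu u_0)\le\mu\,m(u_0).
\end{equation}

\subsection{Tail behavior}

\begin{lemma}\label{le.local}
Let $u$ solve \eqref{eqk} with $\kappa\in[0,1]$, let $a\in\R$, and let $z$ be
either $u-a$ or $-u-a$. Assume that $z(0)\le0$ in $B_\rho(x_0)$ and
$z\le Kt^{-\alpha}$ in $(0,T]\times B_\rho(x_0)$. Then
$$
z(t,x_0)\le A\,t^\gamma\rho^{-\ell},\qquad 0<t\le T,
$$
where $A$ depends only on $N$, $p$, $q$, and $K$.
\end{lemma}

\begin{proof}
The function $z$ is a subsolution to $\partial_tz=\Delta_pz+|\nabla z|^q$. Take
$x_0=0$ and put $d(x):=\rho(1-(|x|/\rho)^{p'})$. In $B_\rho$ we have
$|\nabla d|\le p'$ and $|\Delta_pd|\le C/\rho\le C/d$. Set
$$
\sigma:=td^{-1/\beta},\qquad P:=A\sigma^\gamma,\qquad
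b:=d^{-k}P=At^\gamma d^{-\ell},\qquad A:=2K\sigma_0^{-\alpha-\gamma},
$$
with $\sigma_0>0$ to be chosen. Where $\sigma\ge\sigma_0$, we have
$t^\alpha b=A\sigma^{\alpha+\gamma}\ge2K$, hence $b>z$. Moreover,
$$
\partial_tb-\Delta_pb-|\nabla b|^q\ge
d^{-k-1/\beta}\,\frac P\sigma\,\big(\gamma-C\sigma P^{p-2}-C\sigma P^{q-1}\big).
$$
Since $\gamma(2-p)\le1$ and $q>p-1$, both $\sigma P^{p-2}$ and $\sigma P^{q-1}$
are non-decreasing in $\sigma$. At $\sigma_0$ they equal
$(2K)^{p-2}\sigma_0^{p\beta}$ and $(2K)^{q-1}\sigma_0^{q\beta}$. For small
$\sigma_0$, the function $b$ is therefore a supersolution in
$\{\sigma<\sigma_0\}$. Given $\e>0$, we have $z-\e\le0$ for small times, and $b$
is infinite on $\partial B_\rho$ for positive times. Comparison gives
$z-\e\le b$, and we let $\e\to0$.
\end{proof}

In particular, if $u_0$ vanishes at infinity, then so does $u(t)$, locally
uniformly in $t\ge0$.

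\begin{corollary}\label{co.tail}
Let $u$ solve \eqref{eqk} with $\kappa\in[0,1]$. If $|u_0|\le K|x|^{-k}$ and
$\|u(t)\|_\infty\le Kt^{-\alpha}$ for $t\in(0,T]$, then, for these $t$ and
$x\ne0$,
\begin{equation}\label{tail}
\inf_{B_{|x|/2}(x)}u_0-At^\gamma|x|^{-\ell}\le u(t,x)\le
\sup_{B_{|x|/2}(x)}u_0+At^\gamma|x|^{-\ell},
\end{equation}
where $A$ depends only on $N$, $p$, $q$, and $K$.
\end{corollary}

\begin{proof}
Let $a$ be the supremum of $\pm u_0$ in $B_{|x|/2}(x)$, so that
$|a|\le2^kK|x|^{-k}$. If $|x|\ge t^\beta$, then $|a|\le2^kKt^{-\alpha}$, and we
apply Lemma~\ref{le.local} on $(0,t]$. If $|x|<t^\beta$, then
$t^\gamma|x|^{-\ell}\ge|x|^{-k}\ge t^{-\alpha}$, and \eqref{tail} is obvious for
large $A$.
\end{proof}

The hypotheses hold on every bounded time interval when $|u_0|\le C\phi$. It
follows that $S(t)\cX\subset\cX$. The next lemma uses the cut-off argument of
\cite[Lemma~2.10]{IL}.

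\begin{lemma}\label{le.mass}
If $u$ solves \eqref{eqk} with $\kappa\in(0,1]$ and $|u_0|\le C\phi$, then
$$
\int u(t)\,dx+\frac\kappa2\int_s^t\!\!\int|\nabla u|^q\,dx\,d\tau\le
\int u(s)\,dx,\qquad 0\le s<t.
$$
\end{lemma}

\begin{proof}
Let $j:=q/(q-p+1)=k+1/\beta>N$, and let $\zeta$ be a smooth cut-off function equal
to $1$ near the origin. Test the equation with $\zeta(x/R)^j$. By Young's
inequality, the diffusion term is at most half of the absorption term plus
$C(\kappa)R^{N-j}$. We let $R\to\infty$, which \eqref{tail} allows since
$\ell>k>N$.
\end{proof}

\subsection{Decay estimates}

We first prove a gradient bound which does not involve the Hamiltonian. The
method is Kruzhkov's doubling of variables, as used by Andrews and Clutterbuck
\cite{AC}.

\begin{lemma}\label{le.grad}
If $u$ solves \eqref{eqk} and $u_0$ vanishes at infinity, then
$$
\|\nabla u(t)\|_\infty\le C(p)\,\|u(s)\|_\infty^{2/p}(t-s)^{-1/p},
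\qquad 0\le s<t.
$$
\end{lemma}

\begin{proof}
Let $s=0$, $\Theta(\xi):=\xi-\xi^2$, and $\xi_0:=\min\{1/4,p-1\}$. Replacing $u$
by $au(t,a^{(2-p)/p}x)$ changes only $\kappa$. It is thus enough to show that
$2\|u_0\|_\infty\le\Theta(\xi_0)$ implies $|\nabla u|\le t^{-1/p}$.

Suppose that, for some $\e,T>0$, the function
$$
u(t,x)-u(t,y)-\Theta(\xi)-\frac\e{T-t},\qquad \xi:=|x-y|t^{-1/p},
$$
has a positive supremum on $\{0<t<T,\ \xi\le\xi_0\}$. Since $u$ is uniformly
continuous and vanishes at infinity, the supremum is attained, at a point where
$0<\xi<\xi_0$. Let $n:=(x-y)/|x-y|$. By \cite[Theorem~8.3]{CIL}, there are a
limiting superjet of $u$ at $(t,x)$ and a limiting subjet at $(t,y)$ with the same
non-zero gradient $t^{-1/p}\Theta'(\xi)n$. Their matrices satisfy $X\le Y$ and,
up to an arbitrarily small error, $(X-Y)n\cdot n\le4t^{-2/p}\Theta''(\xi)$. When
we subtract the two viscosity inequalities, the gradient terms cancel, and
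$$
-\frac{\xi\Theta'(\xi)}{pt}\le-\frac{8(p-1)\Theta'(\xi)^{p-2}}t .
$$
As $0<\Theta'\le1$, this gives $\xi\ge8p(p-1)$, a contradiction. Hence
$u(t,x)-u(t,y)\le\xi$ whenever $\xi\le\xi_0$.
\end{proof}

For $p<2$, the next estimate is essentially \cite[Proposition~2.6]{IL}. Here is a
short proof for the whole range \eqref{range}.

\begin{lemma}\label{le.pos}
If $|u_0|\le K\phi$, then $S(t)u_0\le C(K)t^{-\alpha}$ for $t>0$.
\end{lemma}

\begin{proof}
After increasing $K$, the function $K|x|^{-k}$ is a supersolution to \eqref{eq},
so that $u\le K|x|^{-k}$. Suppose that $u(t_0)\le M$, and define $R$ by
$KR^{-k}=M/4$. If $y'=-(y/R)^q/3$ and $y(t_0)=M$, then $M/4+y(t)(2+x_1/R)$ is a
supersolution in $B_R$ which lies above $u$ on the parabolic boundary. The
function $y$ reaches $M/12$ after a time $CM^{1-q}R^q=C(K)M^{-1/\alpha}$, and at
that time $u\le M/2$ in $\R^N$. Given $L>0$, we apply this with
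$M=2^jL,\dots,2L$, where $2^jL\ge\|u_0\|_\infty$. Summing the times gives
$u(t)\le L$ for $t\ge C(K)L^{-1/\alpha}$.
\end{proof}

A negative well which is deep and wide enough is never filled. Criteria of this
type for non-positive solutions appear in \cite{BKL,Gi,La}.

\begin{lemma}\label{le.trap}
Let $u=S(\cdot)u_0$, with $u_0$ vanishing at infinity, and let $0<a<b$. If
$u(t_0)\le-a$ in $B_R(x_0)$ and $u(t_0)\le b-a$ in $\R^N$, then
$$
m(u_0)\ge a-\frac N{p-q}\Big(\frac{p'b}R\Big)^{p-q}.
$$
\end{lemma}

\begin{proof}
Define $\rho$ and $y$ by
$$
\rho'=(p'b/\rho)^{q-1},\quad y'=N(p'b)^{p-1}\rho^{-p},\quad
\rho(t_0)=R,\quad y(t_0)=0.
$$
Put $\xi:=|x-x_0|/\rho(t)$ and $z:=-a+y(t)+b\min\{1,\xi^{p'}\}$. For $\xi<1$,
$$
\partial_tz-\Delta_pz+|\nabla z|^q=
(p'b/\rho)^q\big(\xi^{q/(p-1)}-\xi^{p'}\big)\ge0.
$$
The corner at $\xi=1$ is concave and $y'>0$, so $z$ is a supersolution. Hence
$u(t,x_0)\le-a+y(t)$. The lemma follows by integrating
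$dy/d\rho=N(p'b)^{p-q}\rho^{q-p-1}$ over $(R,\infty)$.
\end{proof}

We call $u=S(\cdot)u_0$ a \emph{decaying solution} if $u_0$ is continuous,
$|u_0|\le C\phi$, and $m(u_0)=0$. We do not require $u_0\in\cX$.

\begin{proposition}\label{pr.decay}
A decaying solution satisfies \eqref{tail} for all $t>0$, with a constant
independent of $t$, as well as
\begin{gather}
|u(t,x)|\le C(t^\beta+|x|)^{-k},\qquad
\|\nabla u(t)\|_\infty\le Ct^{-\alpha-\beta},\label{decay}\\
\lim_{\theta\to1}\ \sup_{t>0}\ t^\alpha\|u(\theta t)-u(t)\|_\infty=0.\label{time}
\end{gather}
Moreover, $\int u(t)\,dx\ge0$ for all $t\ge0$, and $\int u_0\,dx>0$ unless
$u_0\equiv0$.
\end{proposition}

\begin{proof}
Fix $T>0$, and let $Q$ be the maximum of $t^\alpha\|u(t)\|_\infty$ on $[0,T]$,
attained at $t$. Suppose that $Q$ exceeds the constant of Lemma~\ref{le.pos}.
Then $M:=Qt^{-\alpha}=-\min u(t)$. By Lemma~\ref{le.grad} with $s=t/2$, the
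function $u(t)$ is Lipschitz with constant $L:=CQ^{2/p}t^{-\alpha-\beta}$. We
apply Lemma~\ref{le.trap} at a minimum point, with $a=M/2$, $b=3M/2$, and
$R=M/(2L)$. Since $m(u_0)=0$, we obtain $M\le CL^{p-q}$, that is,
$$
Q\le CQ^{2(p-q)/p}.
$$
As $q>p/2$, this bounds $Q$ independently of $T$. Corollary~\ref{co.tail} and
Lemma~\ref{le.grad} now give \eqref{tail} and \eqref{decay}.

The bounds \eqref{decay} are shared by all the functions $u_\lambda$. Applying
Lemma~\ref{le.local} from time $1$, we find
$$
\|u_\lambda(\theta)-u_\lambda(1)\|_\infty\le C\rho+C(\theta-1)^\gamma\rho^{-\ell},
\qquad \theta\in(1,2),\ \rho>0,
$$
whence \eqref{time}. Finally, $\|u(t)\|_1\le Ct^{N\beta-\alpha}\to0$ as
$t\to\infty$. Lemma~\ref{le.mass} then gives
$\int u(s)\,dx\ge\frac12\int_s^\infty\!\int|\nabla u|^q\,dx\,d\tau$ for $s\ge0$.
\end{proof}

\subsection{Non-decaying solutions}

\begin{proof}[Proof of Theorem~\ref{th.alt}]
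Part (a) is contained in Proposition~\ref{pr.decay}. For (b), we work with
$w:=-u$, which solves $\partial_tw=\Delta_pw+|\nabla w|^q$.

\medskip

\noindent\textbf{Step 1. Approximate profiles.} Let $H\ge0$ be a non-increasing
Lipschitz function of $\xi=|y|$ which vanishes at infinity. We call $H$ an upper
profile if
$$
\xi|H'|/q\ge|H'|^q\quad\text{and}\quad \Delta_pH\le C\ \text{ in }\mathcal D'(\R^N),
$$
and a lower profile if $\xi|H'|/q\le|H'|^q$ and $\Delta_pH\ge-C$. If $H^+$ is an
upper profile and $H^-$ a lower one, then
\begin{equation}\label{hjbar}
H^\pm\big(|x-x_0|(t+\tau)^{-1/q}\big)\pm C\int_\tau^{t+\tau}\sigma^{-p/q}\,d\sigma
\end{equation}
are, respectively, a supersolution and a subsolution to the equation for $w$.

Let $q\ne1$. On the interval $I:=\{0<h_m<m\}$ we have $|h_m'|^{q-1}=\xi/q$. If
$q>1$, the flux of $h_m$ is Lipschitz up to the edge of the support, because
$p>q$, and the corner there is convex. So $h_m$ is a lower profile. If $q<1$, the
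corner is concave and $h_m$ is an upper profile. Next, let
$H(\xi):=\int_\xi^\infty\zeta^{1/(p-1)}|h_m'|$, with $\zeta\in C_c^\infty(I)$ and
$0\le\zeta\le1$. This is an upper profile if $q>1$ and a lower one if $q<1$. Thus,
given $\e\in(0,1)$, there are profiles $H^\pm$ with $\|H^\pm-h_m\|_\infty\le\e$.

If $q=1$, we take $H^\pm(\xi):=\int_\xi^\infty\zeta_\pm^{1/(p-1)}$, normalized by
$H^\pm(0)=m$. Here $\zeta_+$ and $\zeta_-$ are smooth, non-negative, and supported
in $(1,1+\e)$ and $(1-\e,1)$, respectively.

\medskip

\noindent\textbf{Step 2. Comparison.} Since $p>q$, there is $\tau_0$ such that the
last term in \eqref{hjbar} is at most $\e$ in modulus for $\tau\ge\tau_0$. As
$s\to\infty$, we have $\max w(s)\downarrow m$, while $\|w_-(s)\|_\infty$ and
$\|\nabla w(s)\|_\infty$ tend to zero by Lemmas~\ref{le.pos} and~\ref{le.grad}.
For large $s$ and a maximum point $x_s$ of $w(s)$, we therefore have
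$$
w(s,x)\ge H^-(|x-x_s|\tau_0^{-1/q})-2\e,\qquad w(s,x)\le m+\e .
$$
Fix such an $s$. Since $w(s)$ vanishes at infinity, there is $\tau_1\ge\tau_0$
with $w(s,x)\le H^+(|x|\tau_1^{-1/q})+3\e$. By comparison,
$$
H^-\big(|x-x_s|(t+\tau_0)^{-1/q}\big)-3\e\le w(s+t,x)\le
H^+\big(|x|(t+\tau_1)^{-1/q}\big)+4\e .
$$
We let $t\to\infty$ and then $\e\to0$.
\end{proof}

\section{Sign-changing fronts and barriers}\label{sec3}

\subsection{The critical speed}

In this subsection $p<2$. Set
$$
\nu:=\ell-N=\frac\gamma\eta,\qquad \omega:=\Big(\frac{\ell^{p-1}}\eta\Big)^\gamma,
\qquad \psi(P):=|P|^{(2-p)/(p-1)}P .
$$
Given $c\ge\eta$, $\Lambda>0$, and a function $F$ of one variable, consider
\begin{equation}\label{wave}
Z(t,x):=\omega\,t^\gamma|x|^{-\ell}F(s),\qquad s:=\ln\frac{|x|}{\Lambda t^c}.
\end{equation}
Put $J:=\psi^{-1}(F-F'/\ell)-F$ and $\hat c:=c/\eta-1$. Since
$(\ell\omega)^{p-1}=\eta\omega$, the flux is
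$|\nabla Z|^{p-2}\nabla Z=-\eta\omega t^{\gamma-1}|x|^{-\ell}(F+J)\,x$, and
\begin{equation}\label{resid}
\Delta_pZ-\partial_tZ=\eta\omega\,t^{\gamma-1}|x|^{-\ell}
\big(\nu J-J'+\hat cF'\big).
\end{equation}
Hence $Z$ solves $\partial_tZ=\Delta_pZ$ for $x\ne0$ exactly when
\begin{equation}\label{sys}
F'=\ell\big(F-\psi(F+J)\big),\qquad J'=\nu J+\hat cF'.
\end{equation}
This is a $C^1$ planar system, with equilibria $O:=(0,0)$ and $E_\pm:=(\pm1,0)$.
It describes the radial self-similar solutions of the singular diffusion equation.
These were classified by Bidaut-V\'eron \cite{BV}, including the sign-changing
ones, and we claim no novelty for the existence of the connection below. We prove
what we need by the usual shooting argument for bistable fronts, as in \cite{FM}.

\begin{lemma}\label{le.front}
There is a unique $c_\sharp>\eta$ for which \eqref{sys} has a solution whose first
component decreases from $1$ at $-\infty$ to $-1$ at $+\infty$. It satisfies
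\begin{equation}\label{cbound}
\frac{c_\sharp}\eta\le1+\frac{\big(\sqrt{1-\theta_p}+\sqrt{\nu/\ell}\,\big)^2}{\theta_p},
\qquad \theta_p:=\min_{0\le P\le1}\frac{1+P^{1/(p-1)}}{1+P}.
\end{equation}
In addition:
\begin{itemize}
\item[(i)] If $\eta<c<c_\sharp$, there is $F_0\in(0,1)$ such that $\sup F<1$ and
$\inf F=-\infty$ on the forward orbit of $(F_0,0)$.
\item[(ii)] If $c>c_\sharp$, there is a solution on an interval $(s_-,0]$, with
$s_-\ge-\infty$, such that $F$ decreases from $+\infty$ to a value
$F(0)=F_1\in(-1,0)$, and $F'(0)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1. The phase plane.} Let $h(F):=|F|^{p-2}F-F$. Then $F'<0$ exactly in
$D:=\{J>h(F)\}$. On $\partial D$ the vector field is $(0,\nu h(F))$. Orbits thus
enter $D$ where $F<-1$ or $0<F<1$, and leave $D$ where $-1<F<0$ or $F>1$. These
crossings are transversal. In $D$, the orbits are graphs satisfying
\begin{equation}\label{graph}
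\frac{dJ}{dF}=\hat c-\frac{\nu J}{\ell\,(\psi(F+J)-F)}.
\end{equation}
Since $\psi$ is superlinear, $J$ stays bounded as long as $F$ does. Therefore a
half-orbit contained in $D$ either converges to an equilibrium or has unbounded
$F$.

The point $O$ is a source, with eigenvalues $\ell$ and $\nu$. At $E_\pm$, the
Jacobian matrix is
$$
\begin{pmatrix}-a&-b\\-\hat ca&\nu-\hat cb\end{pmatrix},\qquad
b:=\frac\ell{p-1},\quad a:=b-\ell>0.
$$
Its determinant is $-a\nu$, so $E_\pm$ are saddles. Its trace is decreasing in
$c$, and hence so are both eigenvalues $\varrho$. It follows that the slopes
$-(\varrho+a)/b$ of both eigendirections are increasing in $c$.

Let $\Gamma_c$ be the branch of the unstable manifold of $E_+$ which starts with
$F<1$. It starts in $D$, and exactly one of the following occurs:
\begin{itemize}
\item[(A)] $\Gamma_c$ crosses the line $F=-1$ inside $D$; it then stays in $D$,
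and $F\to-\infty$;
\item[(B)] $\Gamma_c$ first leaves $D$ at a point with $-1<F<0$;
\item[(C)] $\Gamma_c$ stays in $D$ and converges to $E_-$.
\end{itemize}
By transversality and the continuous dependence of $\Gamma_c$ on $c$, conditions
(A) and (B) are open in $c\in[\eta,\infty)$.

\medskip

\noindent\textbf{Step 2. The connection.} Write the initial part of $\Gamma_c$ as
a graph $J_c(F)$, and let $c_1<c_2$. By the ordering of the slopes,
$J_{c_2}<J_{c_1}$ near $F=1$. By \eqref{graph}, this persists as $F$ decreases. If
(C) held for both speeds, the ordering of the slopes at $E_-$ would give the
opposite inequality near $F=-1$. So (C) holds for at most one speed.

For $c=\eta$, we have $J'=\nu J$ and $J>0$ on $\Gamma_c$, so (A) holds. Next, let
$\lambda>1/\theta_p-1$. Since $1+\psi(P)\ge\theta_p(1+P)$ for all $P>-1$, we have
$$
\psi(F+J)-F\ge\big(\theta_p(1+\lambda)-1\big)(1+F)>0
$$
on the segment $J=\lambda(1+F)$, $-1<F\le1$. Suppose that
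\begin{equation}\label{large}
\hat c>\lambda+\frac{\nu\lambda}{\ell\,(\theta_p(1+\lambda)-1)}.
\end{equation}
Then the right-hand side of \eqref{graph} exceeds $\lambda$ on this segment. The
curve $\Gamma_c$ starts below the segment and moves to the left, so it cannot
reach it, and (A) fails. By connectedness, (C) holds for exactly one speed
$c_\sharp>\eta$, with (A) for $c<c_\sharp$ and (B) for $c>c_\sharp$. Minimizing
the right-hand side of \eqref{large} in $\lambda$ gives \eqref{cbound}.

\medskip

\noindent\textbf{Step 3. Proof of (i).} On the orbit of $(F_0,0)$, we have $F'>0$
at first. As long as this holds, $J$ is positive and grows at least exponentially,
while $J<h(F)$ forces $F<1$. The orbit thus enters $D$ in finite time, at a point
with $F_0<F<1$, and it stays in $D$ at least until $F=0$. As $F_0\uparrow1$, it
leaves a fixed small neighborhood of the saddle $E_+$ arbitrarily close to the
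unstable manifold. Since $F<1$, the relevant branch is $\Gamma_c$. By (A) and
continuous dependence, the orbit crosses $F=-1$ inside $D$ when $F_0$ is close to
$1$, and then $F\to-\infty$.

\medskip

\noindent\textbf{Step 4. Proof of (ii).} Let $\Gamma_c$ leave $D$ at $F=F_2$.
Choose $F_1\in(-1,F_2)$ and follow the orbit of $(F_1,h(F_1))$ backwards. It
enters $D$ and cannot leave $D$ while $F\le F_2$. Afterwards it lies above
$\Gamma_c$. It cannot converge to $E_+$, as it differs from $\Gamma_c$. It
therefore crosses $F=1$ inside $D$ and remains in $D$, with $F\to+\infty$.
\end{proof}

We define $q_\sharp$ by \eqref{qsharp}. Since $2\beta-1=(2-p)/(2q-p)$, the
exponent $\beta$ decreases from $\infty$ to $\eta$ as $q$ increases from $p/2$ to
$q_*$. Hence $p/2<q_\sharp<q_*$, and $q-q_\sharp$ has the sign of
$c_\sharp-\beta$. Moreover,
$$
\frac{q_\sharp-p/2}{q_*-p/2}=\frac{2\eta-1}{2c_\sharp-1}.
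$$
As $p\downarrow p_c$, we have $\nu\to0$ and $\eta\to\infty$. If $N\ge2$, then
$1/(p-1)\le3$ and $\theta_p\ge3/4$. By \eqref{cbound}, the lower limit of the
above ratio is then at least $3/4$, as announced.

We also note that
\begin{equation}\label{tailU}
\lim_{r\to\infty}r^\ell f_U(r)=\omega .
\end{equation}
Indeed, if $\omega^*>0$ denotes this limit, then
$\cM_\mu U\to\omega^*t^\gamma|x|^{-\ell}$ locally uniformly for $x\ne0$ as
$\mu\to\infty$. By stability, the limit solves $\partial_tu=\Delta_pu$, so that
$h(\omega^*/\omega)=0$.

\subsection{A subsolution with a negative tail}

\begin{proposition}\label{pr.sub}
Assume $q>q_\sharp$. Let $f\in C(\R^N)$ be positive and, if $p<2$, satisfy
$|x|^\ell f(x)\to\omega$ as $|x|\to\infty$. There are $\delta_0,R_0>0$ and a
subsolution $G(t,x)=t^{-\alpha}g(|x|t^{-\beta})$ to \eqref{eq}, with $g$
continuous and vanishing at infinity, such that
$$
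G(1)\le f-\delta_0\phi\ \text{ in }\R^N,\qquad
G(t,x)\le-\delta_0|x|^{-k}\ \text{ for }|x|\ge R_0t^\beta .
$$
\end{proposition}

\begin{proof}
Put $\cL g:=\Delta_pg+\beta rg'+\alpha g$ for radial functions $g(r)$. It is
enough to find a bounded Lipschitz function $g$ such that
\begin{equation}\label{goal}
\cL g\ge\e_0|g'|^q\ \text{ for some }\e_0>0,\qquad
\lim_{r\to\infty}r^kg(r)\in(-\infty,0),
\end{equation}
and such that $\sup r^\ell g(r)<\omega$ if $p<2$. Indeed, for small $\mu$, the
function $\cM_\mu G$ is then a subsolution to \eqref{eq}, with profile
$\mu^{p\beta}g(\mu^{(2-p)\beta}r)$. This profile tends to zero uniformly as
$\mu\to0$. If $p<2$, it obeys the same bound on $r^\ell g$. If $p=2$, it is
positive only on a fixed bounded set. In both cases it lies strictly below $f$ for
small $\mu$, and its behavior at infinity gives the conclusion.

\medskip

\noindent\textbf{Case $p=2$.} Take $g:=e^{-r^2/4}-\e E$, where
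$E:=(1+r^2)^{-k/2}+(1+r^2)^{-(k+1)/2}$. We have
$\cL e^{-r^2/4}=\frac{k-N}2e^{-r^2/4}$, and $\cL E\sim-\frac12r^{-k-1}$ as
$r\to\infty$. For small $\e$, the function $\cL g$ thus dominates a positive
multiple of $(1+r)^{-k-1}$. This gives \eqref{goal}, since
$|g'|\le C(1+r)^{-k-1}$ and $q>1$.

\medskip

\noindent\textbf{Case $p<2$.} We set $g(r):=\omega r^{-\ell}F(\ln r)$, and use
\eqref{resid} with $c=\beta\in(\eta,c_\sharp)$, which reads
$\cL g=\eta\omega r^{-\ell}(\nu J-J'+\hat cF')$. Let $F_0$ be given by
Lemma~\ref{le.front}(i). The function $F$ has three pieces.

For $s\le0$, let $F(s):=(1+C_0e^{-p's})^{-(p-1)\gamma}$, with $C_0>0$ chosen so
that $F(0)=F_0$. Then $J=0$, and $g=\omega(C_0+r^{p'})^{-(p-1)\gamma}$ is a
Barenblatt profile, whose flux is Lipschitz at the origin. On $[0,1]$,
$$
\cL g=\eta\hat c\,(\ell g+rg')=\frac{\eta\hat c\,\ell\,C_0\,g}{C_0+r^{p'}}>0.
$$

Next, solve \eqref{sys} from $(F_0,0)$ at $s=0$, up to a point $s_1$ where
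$F(s_1)<-3^\gamma$. Replace the second equation by $J'=\nu J+\hat cF'-\e$. For
small $\e>0$, the perturbed solution still satisfies $F<1$ on $[0,s_1]$ and
$F(s_1)<-3^\gamma$. It gives $\cL g=\e\eta\omega r^{-\ell}>0$, and both $F$ and
$J$ are continuous at $s=0$.

The last piece is $\tilde F:=-(2+X)^\gamma$, where $X:=e^{(s-s_1)/\beta}$. We have
$$
\tilde F-\tilde F'/\ell=-(2+X)^{\gamma-1}(2+kX/\ell).
$$
Thus $P:=\psi^{-1}(\tilde F-\tilde F'/\ell)$ is decreasing, and
$P\ge-(2+X)^{\gamma-1}$ because $k<\ell$ and $\gamma(p-1)=\gamma-1$. With
$\tilde J:=P-\tilde F$, we obtain
$$
\nu\tilde J-\tilde J'+\hat c\tilde F'
=\nu P-P'-\nu\tilde F+\frac\beta\eta\tilde F'
=\nu P-P'+2\nu(2+X)^{\gamma-1}\ge\nu(2+X)^{\gamma-1}.
$$
For $r\ge1$, the corresponding $\cL g$ therefore dominates a positive multiple of
$r^{-k-1/\beta}$, while $|g'|^q\le Cr^{-(k+1)q}=Cr^{-k-1/\beta}$. Also, $r^kg(r)$
has a finite negative limit.

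Since $F(0)>\tilde F(0)$ and $F(s_1)<\tilde F(s_1)$, the two functions have a first
intersection in $(0,s_1)$. We switch from $F$ to $\tilde F$ at this point. There
$F'\le\tilde F'$, so the corner contributes a non-negative measure to $\Delta_pg$.
The resulting $g$ has all the required properties.
\end{proof}

\section{A comparison principle for large times}\label{sec4}

The next result states that a supersolution which lies above a decaying solution,
with a gap of order $|x|^{-k}$ at infinity, is asymptotically non-negative on the
scale $t^{-\alpha}$.

\begin{proposition}\label{pr.key}
Let $v$ be a decaying solution. Let
$z:[0,\infty)\times\R^N\to\R\cup\{+\infty\}$ be continuous, be a supersolution to
\eqref{eq} where it is finite, and satisfy $z(0)>v(0)$ in $\R^N$. Assume that
there are $a,b\ge0$, with $a+b>0$, having the following property: for each $\e>0$
there is $R>0$ such that
\begin{equation}\label{gaphyp}
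|x|^kz(t,x)\ge a-\e,\quad |x|^kv(t,x)\le-b+\e\qquad
\text{for }t\ge0,\ |x|\ge R(1+t)^\beta .
\end{equation}
Then there is $\delta>0$ such that $z-v\ge\delta(t^\beta+|x|)^{-k}$ for all large
$t$, and
\begin{equation}\label{nonneg}
\lim_{t\to\infty}t^\alpha\|z_-(t)\|_\infty=0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\mu_0\in(0,1)$, and consider the subsolutions $v^\mu:=\cM_\mu v$ for
$\mu\in[\mu_0,1]$. Let $\delta_1:=(a+\mu_0b)/2$. By \eqref{gaphyp}, there is $R$,
depending on $\mu_0$ but not on $\mu$, such that
\begin{equation}\label{outer}
z(t,x)-v^\mu(t,x)\ge\delta_1|x|^{-k}\qquad
\text{for }|x|\ge\rho(t):=R(1+t)^\beta .
\end{equation}
Call $\mu\in[\mu_0,1]$ \emph{admissible} if $z(t_0)>v^\mu(t_0)$ in $\R^N$ for some
$t_0\ge0$. The value $\mu=1$ is admissible.

Let $\mu$ be admissible. The function $z(t_0)-v^\mu(t_0)$ has a positive lower
bound on $\overline{B}_{\rho(t_0)}$, and this bound exceeds
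$\delta_1\rho(T)^{-k}$ for all large $T$. Together with \eqref{outer}, this shows
that $z\ge v^\mu+\delta_1\rho(T)^{-k}$ on the parabolic boundary of
$(t_0,T)\times B_{\rho(T)}$. The right-hand side is a subsolution, so
\begin{equation}\label{inner}
z(T)-v^\mu(T)\ge\delta_1\rho(T)^{-k}\quad\text{in }B_{\rho(T)},
\qquad\text{for all large }T.
\end{equation}
The point is that this gap does not depend on the size of the gap at time $t_0$.

For $T\ge1$, the quantity $\rho(T)^{-k}$ is comparable to $T^{-\alpha}$. By
\eqref{decay} and \eqref{time}, there is thus $\sigma>0$ such that
$$
\|v^\mu(T)-v^{\mu'}(T)\|_\infty<\delta_1\rho(T)^{-k}
$$
for all $T\ge1$ and all $\mu,\mu'\in[\mu_0,1]$ with $|\mu-\mu'|\le\sigma$. By
\eqref{outer} and \eqref{inner}, every $\mu'$ within distance $\sigma$ of an
admissible value is admissible. After finitely many steps, we find that $\mu_0$ is
admissible. Hence, for large $T$,
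$$
z(T)\ge v^{\mu_0}(T)\ge-C\mu_0^{1+\alpha(2-p)}\,T^{-\alpha},
$$
where $C$ is the constant in \eqref{decay} for $v$. As $\mu_0$ is arbitrary,
\eqref{nonneg} follows. The first assertion is \eqref{outer} and \eqref{inner}
with $\mu=1$.
\end{proof}

\section{Convergence to self-similarity and instability}\label{sec5}

Let $\chi_n$ be continuous and compactly supported, with $0\le\chi_n\le1$ and
$\chi_n=1$ in $B_n$. We introduce
$$
\cR:=\{u_0\in\cX:\ m(u_0-\delta\phi)=0\ \text{ for some }\delta>0\}
$$
and observe that
\begin{equation}\label{robust}
\cR=\cX\setminus\overline{\cH}.
\end{equation}
Indeed, if $m(u_0-\delta\phi)=0$, then \eqref{mlip} shows that $m$ vanishes on the
closed ball of $\cX$ with center $u_0$ and radius $\delta$. Conversely, if $m$
vanishes on this ball, then $m(u_0-\delta\phi\chi_n)=0$ for all $n$, and
\eqref{mlip} allows us to let $n\to\infty$.

\subsection{The unstable range}

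Here $p<2$. Every supersolution to $\partial_tu=\Delta_pu$ is a supersolution to
\eqref{eq}.

\begin{proof}[Proof of Theorem~\ref{th.main}(b)]
We have $\beta\ge c_\sharp$. By \eqref{robust}, we must show that $\cR$ is empty.
Suppose, on the contrary, that $v:=S(\cdot)(u_0-\delta\phi)$ is a decaying
solution for some $u_0\in\cX$ and $\delta>0$.

Let $Z$ be given by \eqref{wave}, with $c=c_\sharp$ and with the front $F$ of
Lemma~\ref{le.front}. Set $z(t):=Z(t+\tau)$, and $z(t,0):=+\infty$. We choose the
parameters in the following order. Take $R_1$ such that
$v(0,x)\le-\frac\delta2|x|^{-k}$ for $|x|\ge R_1$. Take $\tau$ such that
$\frac\omega2\tau^\gamma R_1^{-\ell}>\|v(0)\|_\infty$. Take $R_2\ge R_1$ such that
$\omega\tau^\gamma|x|^{-\ell}<\frac\delta2|x|^{-k}$ for $|x|\ge R_2$. Finally, take
$\Lambda$ so large that $z(0,x)\ge\frac\omega2\tau^\gamma|x|^{-\ell}$ for
$|x|\le R_2$. Since $F>-1$, these choices give $z(0)>v(0)$ in $\R^N$.

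We have $z\ge-\omega(t+\tau)^\gamma|x|^{-\ell}$, and $v$ satisfies \eqref{tail}.
So \eqref{gaphyp} holds with $a=0$ and $b=2^{-k}\delta$, and
Proposition~\ref{pr.key} yields \eqref{nonneg}. But $\|z_-(t)\|_\infty$ is a
positive multiple of $(t+\tau)^{\gamma-c_\sharp\ell}$, and
$\gamma-c_\sharp\ell\ge\gamma-\beta\ell=-\alpha$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}(c)]
By \eqref{layer} and continuity, there is $t_0>0$ such that
$u\le-\omega t^\gamma R^{-\ell}$ on $[0,t_0]\times\partial B_R$. Comparison outside
$B_R$ with the supersolution $-\omega t^\gamma|x|^{-\ell}$ gives
\begin{equation}\label{negtail}
u(t_0,x)\le-\omega t_0^\gamma|x|^{-\ell},\qquad |x|\ge R.
\end{equation}

Fix $c\in(c_\sharp,\beta)$ and take $F$ from Lemma~\ref{le.front}(ii). Extend it by
$F_1$ for $s>0$, and by $+\infty$ for $s\le s_-$. Both $F$ and $J$ are continuous
at $s=0$, and $J=h(F_1)<0$ for $s>0$. By \eqref{resid}, the function $Z$ of
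\eqref{wave} is a supersolution where it is finite.

Since $F>-1$, \eqref{negtail} gives $Z(t_0)\ge u(t_0)$ outside $B_R$. Since $F$
tends to $+\infty$ on the left, the same holds in $B_R$ when $\Lambda$ is large.
Thus $u\le Z$ for $t\ge t_0$. Evaluating at $|x|=\Lambda t^c$, we obtain
$$
t^\alpha\|u(t)\|_\infty\ge\omega|F_1|\Lambda^{-\ell}\,t^{(\beta-c)\ell}
\longrightarrow\infty .
$$
By Proposition~\ref{pr.decay}, this forces $m(u_0)>0$.
\end{proof}

\subsection{The stable range}

We need two lemmas. Both involve the one-sided convergence
\begin{equation}\label{above}
\lim_{t\to\infty}t^\alpha\|(U(t)-z(t))_+\|_\infty=0.
\end{equation}

\begin{lemma}\label{le.conv}
Let $v$ be a decaying solution, $\delta>0$, and $z:=S(\cdot)(v(0)+\delta\phi)$. If
$v(0)\in\cX$, then \eqref{above} holds. If $z(0)\in\cX$, then $z(0)\in\cP$.
\end{lemma}

\begin{proof}
By \eqref{mlip}, $z$ is a decaying solution. By \eqref{tail}, condition
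\eqref{gaphyp} holds with $(a,b)=(2^{-k}\delta,0)$ in the first case, and with
$(a,b)=(0,2^{-k}\delta)$ in the second. We apply Proposition~\ref{pr.key} and
recall that $\int v(t)\,dx\ge0$. In terms of the rescaled solutions $z_\lambda$,
we obtain
$$
\liminf_{\lambda\to\infty}\int z_\lambda(1)\,dx>0,\qquad
\e_\lambda:=\|(z_\lambda(1))_-\|_\infty\to0\ \text{ as }\lambda\to\infty.
$$
By \eqref{decay}, the functions $z_\lambda(1)$ are uniformly Lipschitz and are
bounded by the integrable function $C\phi$. For large $\lambda$, each of them
therefore exceeds a fixed positive constant at some point $x_\lambda$ of a fixed
ball $B_R$. Hence there is a Lipschitz, compactly supported function $\chi\ge0$,
not identically zero and independent of $\lambda$, such that
$z_\lambda(1)\ge\chi(\cdot-x_\lambda)-\e_\lambda$. By comparison,
$$
z_\lambda(T)\ge(S(T-1)\chi)(\cdot-x_\lambda)-\e_\lambda,\qquad T>1.
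$$
Letting $\lambda\to\infty$, with $t=\lambda T$, we find
$$
\limsup_{t\to\infty}t^\alpha\|(U(t)-z(t))_+\|_\infty\le
T^\alpha\sup_{|y|\le R}\|U(T)-(S(T-1)\chi)(\cdot-y)\|_\infty .
$$
By Theorem~A, the right-hand side tends to zero as $T\to\infty$. This proves
\eqref{above} in both cases.

If $z(0)\in\cX$, then $z_\lambda(0)\to0$ uniformly on $\{|x|\ge1/2\}$. By
\eqref{tail} and \eqref{decay}, we get
$z_\lambda(1)\le C(1+|x|)^{-\ell}+\e'_\lambda$, with $\e'_\lambda\to0$. Theorem~A
applies to the datum $C(1+|x|)^{-\ell}$, and the same argument gives
$t^\alpha\|(z(t)-U(t))_+\|_\infty\to0$.
\end{proof}

\begin{lemma}\label{le.capture}
Assume $q>q_\sharp$. Let $u_0\in\cX$ and $\delta\ge0$. Suppose that
$z:=S(\cdot)(u_0+\delta\phi)$ is a decaying solution satisfying \eqref{above}.
Then $u_0+\delta\phi\chi_n\in\cR$ for large $n$.
\end{lemma}

\begin{proof}
By \eqref{tailU}, Proposition~\ref{pr.sub} applies with $f=U(1)$. Let $G$,
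$\delta_0$, and $R_0$ be as there. By \eqref{tail}, there is $R_1\ge R_0$ such that
$z\ge-\frac{\delta_0}2|x|^{-k}>G$ for $t\ge1$ and $|x|\ge R_1t^\beta$. For
$|x|\le R_1t^\beta$, we have $U-G\ge\delta_0(1+R_1)^{-k}t^{-\alpha}$. Using
\eqref{above}, we can thus fix $t_0\ge1$ such that $z(t_0)>G(t_0)$ in $\R^N$.

Let $z^n:=S(\cdot)(u_0+\delta\phi\chi_n-\phi/n)$. Corollary~\ref{co.tail} applies
to $z^n$ on $(0,t_0]$, with constants independent of $n$. So there is $R_2$ such
that $z^n(t_0)\ge G(t_0)$ for $|x|\ge R_2$ and all large $n$. The same inequality
holds in $B_{R_2}$ for large $n$, because $z^n\to z$ uniformly. By comparison,
$z^n\ge G$ for $t\ge t_0$, and hence $m(z^n(0))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}(a)]
The second case of Lemma~\ref{le.conv} gives $\cR\subset\cP$, and
Lemma~\ref{le.capture} with $\delta=0$ gives $\cP\subset\cR$. By \eqref{robust},
\begin{equation}\label{PR}
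\cP=\cR=\cX\setminus\overline{\cH}.
\end{equation}
Therefore $\cP$ is open, $\cP\cup\cH$ is dense, and $\cT=\partial\cH$.

Now let $u_0\in\cT$ and $\delta>0$. The first case of Lemma~\ref{le.conv} and
Lemma~\ref{le.capture} show that $u_0+\delta\phi\chi_n\in\cP$ for large $n$. This
datum is within distance $\delta$ of $u_0$, so $\cT\subset\partial\cP$. The reverse
inclusion holds because $\cP$ and $\cH$ are open and disjoint.
\end{proof}

\subsection{The critical amplitude}

We recall two facts on the equation $\partial_ty=\Delta_py$ for $p_c<p\le2$ and
$y_0\in L^1(\R^N)$. They are classical for $p=2$; see \cite{DH,BSS} for $p<2$.
First, $\|y(t)\|_\infty\le C\|y_0\|_1^{p\eta}t^{-N\eta}$. Second, if $y_0\ge0$ has
mass $M$, then $\|y(t)-\mathcal B_M(t)\|_1\to0$ as $t\to\infty$. Here
$\mathcal B_M$ is the Barenblatt solution of mass $M$. It is increasing in $M$ and
positive for $M>0$. If $p<2$, then
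$\mathcal B_M(1,x)=\omega(C_M+|x|^{p'})^{-(p-1)\gamma}$ for some $C_M>0$.

\begin{proof}[Proof of Theorem~\ref{th.ray}]
\textbf{Step 1. Monotonicity along the ray.} By \eqref{mstar} and \eqref{PR},
multiplication by $\mu\in(0,1)$ preserves both $\cP$ and $\cX\setminus\cH$. Since
$\cP$ and $\cH$ are open, there are $0\le\lambda_-\le\lambda_+\le\infty$ for which
the two equivalences hold. As $\inf u_0<0$, Lemma~\ref{le.trap} gives
$m(\lambda u_0)\ge a\lambda-C\lambda^{p-q}$ for some $a>0$. Since $p-q<1$, we
obtain $\lambda_+<\infty$.

\medskip

\noindent\textbf{Step 2. Diffusion of sign-changing data.} Let $y^\kappa$ solve
\eqref{eqk} with a fixed datum in $\cX$ and $\kappa\in[0,1]$. These solutions
inherit the modulus of continuity of the datum. They are equicontinuous in time by
Lemma~\ref{le.local}, and their tails are uniformly controlled by \eqref{tail}.
Stability and uniqueness then give
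\begin{equation}\label{kzero}
y^\kappa(t)\to y^0(t)\ \text{ in }\cX\subset L^1(\R^N)\quad\text{as }\kappa\to0.
\end{equation}
By Lemma~\ref{le.mass}, the mass of $y^0$ is non-increasing. The same applies to
$-y^0$, so it is conserved.

Let now $y$ solve $\partial_ty=\Delta_py$ with datum $u_0$, and let
$M:=\int u_0\,dx>0$. We claim that
\begin{equation}\label{baren}
\lim_{t\to\infty}\|y(t)-\mathcal B_M(t)\|_1=0;
\end{equation}
for the porous medium equation, this is due to Kamin and V\'azquez \cite{KV}. Put
$M_\pm(s):=\|y_\pm(s)\|_1$. The solution starting from $y_\pm(s)$ at time $s$ lies
above $y_\pm$ and has mass $M_\pm(s)$. Hence $M_\pm(s)$ decreases to a limit
$M_\pm$, and
$$
\limsup_{t\to\infty}\|y_\pm(t)-\mathcal B_{M_\pm}(t)\|_1\le2(M_\pm(s)-M_\pm).
$$
The right-hand side tends to zero as $s\to\infty$. Since $y_+y_-=0$, one of
$M_\pm$ must vanish. As $M_+-M_-=M>0$, we obtain \eqref{baren}.

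\medskip

\noindent\textbf{Step 3. Small amplitudes.} Take $G$ and $\delta_0$ from
Proposition~\ref{pr.sub}, with $f=\mathcal B_M(1)$. For $L>1$, let $y^{\kappa,L}$
solve \eqref{eqk} with datum $L^Nu_0(Lx)$. This datum is bounded in modulus by
$CL^{N-k}|x|^{-k}$. We have $y^{0,L}(t,x)=L^Ny(L^{1/\eta}t,Lx)$ and
$$
\|y^{0,L}(t)\|_\infty\le Ct^{-N\eta}\le Ct^{-\alpha},\qquad 0<t\le1,
$$
with $C$ independent of $L$. By \eqref{baren} and Lemma~\ref{le.grad},
$y^{0,L}(1)\to\mathcal B_M(1)$ uniformly as $L\to\infty$. By \eqref{tail}, this
convergence holds in $\cX$. We fix $L$ large and use \eqref{kzero} to obtain
\begin{equation}\label{small}
y^{\kappa,L}(1)-\frac{\delta_0}2\phi\ge G(1)\qquad\text{for all small }\kappa.
\end{equation}

Let $u:=S(\cdot)(\lambda u_0)$. By scaling,
$$
y^{\kappa,L}(t,x)=\lambda^{-1}L^Nu(t_1t,Lx),\qquad
t_1:=\lambda^{2-p}L^{1/\eta},\quad \kappa=C(L)\lambda^{q-p+1}.
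$$
For $\kappa\le1$, the function $G$ is a subsolution to \eqref{eqk}, and it tends to
zero uniformly as $t\to\infty$. Undoing the scaling in \eqref{small}, we see that
$u(t_1)\in\cR=\cP$ when $\lambda$ is small. A shift in time does not affect
\eqref{convU}, so $\lambda u_0\in\cP$. Thus $\lambda_->0$.

\medskip

\noindent\textbf{Step 4. Sharpness.} If $\lambda_-<\lambda_+$, then
$u_0\in\lambda^{-1}\cT$ for some rational $\lambda>0$. Since $\cT$ is closed and
nowhere dense, such data form a meagre set.

Finally, let $p=2$. Then $q>1$, so a convex combination of solutions is a
subsolution, and $m$ is convex. Let $v_0:=\lambda_+u_0$, for which $m(v_0)=0$, and
let $\theta\in(0,1)$. We have $S(t)(\theta v_0)\ge\theta S(t)v_0$. Equality cannot
hold throughout $Q_\infty$, since the equation would then force
$\nabla S(t)v_0\equiv0$. There are therefore $t_2>0$ and a Lipschitz, compactly
supported function $\chi\ge0$, not identically zero, such that
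$$
S(t_2)(\theta v_0)\ge\theta S(t_2)v_0+(1-\theta)\chi .
$$
By Theorem~A and \eqref{PR}, $m(\chi-\delta\phi)=0$ for some $\delta>0$. By
convexity and \eqref{mlip},
$$
m\big(S(t_2)(\theta v_0)-(1-\theta)\delta\phi\big)\le
\theta\,m(S(t_2)v_0)+(1-\theta)\,m(\chi-\delta\phi)=0.
$$
Hence $S(t_2)(\theta v_0)\in\cR=\cP$, and $\theta\lambda_+u_0\in\cP$. As
$\theta\in(0,1)$ is arbitrary, $\lambda_-=\lambda_+$.
\end{proof}

\end{document}
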